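\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\mm}{\mathsf{m}}

\title{Uniform convergence for complex $[0,1]$-martingales:\\ the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barral, Jin and Mandelbrot proved that complex multiplicative martingales on
$[0,1]$ converge uniformly when their moment function $\varphi$ is positive
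somewhere in $(1,2]$. We treat the critical case, for weights with a finite
range of dependence and no spatial regularity. When the weights have a common
law, not carried by $\mathbb R_+$, we show that all such martingales converge
uniformly to a nontrivial limit if and only if $\varphi(p)\ge0$ for some
$p\in(1,2)$. No further moment is assumed. The same condition is necessary and
sufficient for canonical cascades. We also obtain uniform convergence of complex
Gaussian chaos with a compactly supported kernel on the boundary between phases
I and II, and the exact exponent in the modulus of continuity of critical
canonical cascades.
\end{abstract}

\section{Introduction}

\subsection{Foreword about complex multiplicative martingales}
Take independent random weights $P_1(t),P_2(t),\dots$ of mean one, the $n$th
varying at the scale $b^{-n}$, and form
\[
Q_n=P_1\cdots P_n,\qquad F_n(t)=\int_0^tQ_n\dd\lambda .
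\]
For nonnegative weights these are instances of Kahane's $T$-martingales
\cite{K}, and positivity ensures convergence. For complex weights the total
variation of $F_n$ typically blows up, and convergence depends on cancellations.

Barral, Jin and Mandelbrot \cite{BJM} attach to such a martingale a concave
function $\varphi$. If $\lambda$ is the Lebesgue measure and all the $P_n(t)$
are distributed as $W$, it is
\begin{equation}\label{phiW}
\varphi(p)=p-1-\log_b\E|W|^p .
\end{equation}
Their main theorem gives almost sure uniform convergence to a nontrivial limit
when $\varphi(p)>0$ for some $p\in(1,2]$, and their Question~1 asks for a
necessary and sufficient condition. Their proof sums a geometric series over the
generations, so it does not apply when the maximum of $\varphi$ on $[1,2]$ is
zero. We call this the critical case.

\subsection{Earlier work on the critical case}
For $b$-adic cascades with all moments finite, the companion paper \cite{BJM2}
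proves degeneracy or divergence in most situations outside this sufficient
condition, and explicitly leaves the critical case open. Three kinds of results
have been obtained since.

Kolesko and Meiners \cite{KM}, extending \cite{Big}, study complex additive
martingales of general branching random walks. For cascades this is the single
value $F_n(1)$. They prove convergence when $\varphi(p)=0$ with $p\in(1,2)$,
provided $\E|W|^p\log_+^{2+\varepsilon}|W|<\infty$. They also prove
nonconvergence, under moment conditions, when the first zero of $\varphi$ is $2$.

For complex Gaussian chaos, the critical case with $p\in(1,2)$ is the boundary
between phases I and II. There Lacoin, Rhodes and Vargas \cite{LRV} and Lacoin
\cite{Lac} prove convergence against test functions and in spaces of
distributions; see also \cite[Appendix A.1]{Guo}. Convergence in the space of
continuous functions was conjectured in \cite{LRV}, as reported in
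\cite[Section 1.2]{MRV}.

The closest result to ours is due to Madaule, Rhodes and Vargas \cite{MRV}. They
prove uniform convergence on this boundary for the dyadic cascade with Gaussian
weights, with a logarithmic modulus of continuity whose exponent is not
explicit. We know of no other model with independent weights in which uniform
convergence has been proved on this boundary.

\subsection{A sharp criterion}
Theorem~\ref{thm:1} gives uniform convergence under a condition that includes
the critical case. It requires no tree structure, Gaussianity, self-similarity
or bounded distortion. Theorem~\ref{thm:2} deduces the exact condition on the law
of $W$, and answers the question of \cite{BJM} for canonical cascades.

As in \cite{KM,LRV,Lac}, we stop the construction before any interval becomes too
heavy, and we use Peyri\`ere's measure \cite{KP}. As Aïdékon, Hu and Shi do for
discounted tree sums \cite{AHS}, we bound sums along rays by counting the visits
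to each level. In those works, the counting rests on estimates for a killed
random walk. In our setting the mass of an interval need not follow a random
walk, because the weights may oscillate arbitrarily inside it. The main new
ingredient, Proposition~\ref{prop:visits}, replaces these estimates by a
resampling argument.

The statements and examples are in Section~\ref{sec:class}. The proofs occupy
Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\subsection{Definitions}
We keep the notation of \cite{BJM}. An integer $b\ge2$ is fixed, and
$\mathscr A=\{0,\dots,b-1\}$. A word $w\in\mathscr A^n$ has length $|w|=n$ and
encodes the interval $I_w=[t_w,t_w+b^{-n})$, where $t_w=\sum_iw_ib^{-i}$. The
word of length $n$ whose interval contains $t$ is $t|n$. The measure $\lambda$ on
$[0,1]$ is finite, nonzero and atomless. The modulus of continuity of $f$ is
$\omega_f(r)=\sup_{|t-u|\le r}|f(t)-f(u)|$. Random fields are jointly measurable,
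$\sigma$-fields are completed, and $\E(X;A)$ means $\E(X\one_A)$.

\section{A class of critical complex $[0,1]$-martingales}\label{sec:class}

\subsection{Definition}
Let $(P_n)_{n\ge1}$ be complex random fields on $[0,1)$ with the following
properties.
\begin{itemize}
\item[(P1)] Each $P_n(t)$ is integrable, with mean $1$.
\item[(P2)] The fields $P_1,P_2,\dots$ are independent.
\item[(P3$'$)] There is an integer $N\ge1$ such that, for all $n\ge1$, the
restrictions of $P_{n+1}$ to two intervals at distance at least $Nb^{-n}$ are
independent.
\end{itemize}
Put $Q_0=1$ and $\cF_n=\sigma(P_1,\dots,P_n)$, and let $\mathcal M_0$ be the
class of the resulting sequences $(Q_n)$. Property (P3$'$) is the usual finite
range of dependence. It is slightly stronger than property (P3) of \cite{BJM},
which concerns separated families of $b$-adic intervals. Thus $\mathcal M_0$ is
contained in the class $\mathcal M$ of that paper. It contains all the examples
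given there.

Fix $p\in(1,2)$ and set
\[
s_n(t)=\lambda(I_{t|n})^{p-1}\,\E|Q_n(t)|^p,\qquad
S(n,p)=\int s_n\dd\lambda,\qquad
S^*(p)=\int\sup_{n\ge0}s_n\dd\lambda .
\]
The hypothesis $\varphi(p)>0$ of \cite{BJM} means that $S(n,p)$ decays
exponentially. We shall assume only that $S^*(p)<\infty$, which is weaker even
than $\sum_nS(n,p)<\infty$, together with a nondegeneracy property.
\begin{itemize}
\item[(P5)] There is $c\in(0,1)$ such that, for all $n,t,u$ and all $a>0$,
\[
\E\bigl(|P_n(t)|^p\log_+|P_n(t)|\bigr)\le 1/c,\qquad
\E\bigl(|P_n(t)|^p;\ |P_n(u)|\notin[a,(1+c)a]\bigr)\ge c .
\]
\end{itemize}
(The label (P4) is used in \cite{BJM} for self-similarity, which we do not need.)
Finally, define
\[
\rho_n(t)=\frac{|P_n(t)|^p}{\E|P_n(t)|^p},\qquad
h_n=\Bigl(\sup_ks_k\Bigr)\rho_1\cdots\rho_n,\qquad
Z_n=\int h_n\dd\lambda .
\]
Then $(Z_n)$ is a nonnegative martingale, with $Z_0=S^*(p)$.

\subsection{Convergence theorems for $(F_n)_{n\ge1}$}

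\begin{theorem}\label{thm:1}
Let $p\in(1,2)$ and $(Q_n)\in\mathcal M_0$. Assume \textup{(P5)} and
$S^*(p)<\infty$.
\begin{itemize}
\item[\textup{(1)}] Almost surely, $F_n$ converges uniformly to a continuous
function $F$. Moreover, $\E\|F_n-F\|_\infty^r\to0$ for all $r\in[1,p)$. In
particular $\E F(t)=\lambda([0,t])$, so $F$ is nontrivial.
\item[\textup{(2)}] There is $C=C(b,N,p,c)$ such that, for all $n\ge0$ and $x>0$,
\[
\PP\Bigl(\sup_{m\ge n}\|F_m-F_n\|_\infty>x\Bigm|\cF_n\Bigr)\le C Z_nx^{-p}.
\]
\end{itemize}
\end{theorem}

In the \emph{canonical cascade} generated by $W$, the field $P_n$ is constant on
each $I_w$ with $|w|=n$, and all these values are independent copies of $W$. The
measure $\lambda$ is then the Lebesgue measure.

\begin{theorem}\label{thm:2}
Let $W$ be an integrable complex random variable with $\E W=1$ and
$\PP(W\in\mathbb R_+)<1$. Let $\lambda$ be the Lebesgue measure and define
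$\varphi$ by \eqref{phiW}. The following are equivalent.
\begin{itemize}
\item[\textup{(i)}] $\varphi(p)\ge0$ for some $p\in(1,2)$.
\item[\textup{(ii)}] For every $(Q_n)\in\mathcal M_0$ whose weights $P_n(t)$ all
have the law of $W$, the sequence $(F_n)$ converges almost surely uniformly to a
limit that is nonzero with positive probability.
\item[\textup{(iii)}] The conclusion of \textup{(ii)} holds for the canonical
cascade generated by $W$.
\end{itemize}
\end{theorem}

For the excluded case $W\ge0$, the criterion for canonical cascades is the
classical one, $\E W\log W<\log b$ \cite{KP}.

\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{thm:1}, for all $n\ge0$ and $x>0$,
\begin{equation}\label{modulus}
\PP\bigl(\omega_F(b^{-n})>xZ_n^{1/p}\bigr)\le Cx^{-p}.
\end{equation}
Consider in particular a canonical cascade with $\varphi(p)=\varphi'(p)=0$ for
some $p\in(1,2)$, and $\E(|W|^{-\varepsilon}+|W|^{p+\varepsilon})<\infty$ for
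some $\varepsilon>0$. Then, almost surely,
\[
\limsup_{n\to\infty}\frac{\log\omega_F(b^{-n})}{\log n}=-\frac1{2p}.
\]
\end{corollary}

\begin{remark}
(1) Theorem~\ref{thm:1} fails without some nondegeneracy assumption. The
canonical cascade with $W\in\{0,b\}$ has $S^*(p)=1$, and it dies out. By
Theorem~\ref{thm:2}, the value $p=2$ cannot be included either.

(2) Property (P3$'$) serves only to control the supremum over $t$. Under (P3) of
\cite{BJM}, the same proof, with the words ordered by generation, gives almost
sure and $L^r$ convergence of $F_n(t)$ for each fixed $t$. We do not know whether
(P3) suffices for uniform convergence in the critical case.

(3) Condition (i) is not necessary for every individual martingale. Take $b=2$
and give each pair of siblings the weights $1\pm i$, in random order. Then (i)
fails, but $F_n$ converges by \cite[Theorem 2.2]{BJM2}. We do not prove the
necessity of (i) for the compound Poisson and log-infinitely divisible models
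below.
\end{remark}

\subsection{Examples}

\subsubsection*{Compound Poisson and log-infinitely divisible cascades}
Consider the models of \cite[Section 2.3]{BJM} with Lebesgue measure and the
scale invariant intensity $\nu(\mathrm dr)=\delta\,\mathrm dr/r^2$. They belong
to $\mathcal M_0$, and their weights have a common law. If the weights are not
nonnegative, Theorem~\ref{thm:2} gives uniform convergence to a nontrivial limit
as soon as $\varphi(p)\ge0$ for some $p\in(1,2)$.

\subsubsection*{Complex Gaussian multiplicative chaos}
Let $k$ be a real, continuous, compactly supported, positive definite function
with $k(0)=1$. Let $X_n,X_n'$, $n\ge1$, be independent centered Gaussian fields,
where $X_n$ and $X_n'$ have covariance
$\int_{b^{n-1}}^{b^n}k(v(t-u))\dd v/v$. Put
\[
P_n=b^{-(\gamma^2-\beta^2)/2}\exp(\gamma X_n+i\beta X_n').
\]
Then $F_n$ is the primitive of the normalized chaos of \cite{LRV} at the cut-off
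$b^{-n}$, and
\[
\varphi(p)=p-1+p(\gamma^2-\beta^2)/2-p^2\gamma^2/2 .
\]
The boundary between phases I and II is given by $\gamma+\beta=\sqrt2$ with
$\gamma\in(1/\sqrt2,\sqrt2)$. On it, $\varphi$ vanishes at
$p=\sqrt2/\gamma\in(1,2)$. So $F_n$ converges almost surely uniformly, which
proves the conjecture of \cite{LRV} for compactly supported $k$. The same holds
for the chaos $e^{(\gamma+i\beta)X}$ built from a single field, since the moduli
of the weights are the same.

\subsubsection*{The Gaussian dyadic cascade}
In the normalization of \cite{MRV} one has $p=1/\gamma$. Corollary~\ref{cor}
shows that the modulus $(\log(1/|t-u|))^{-\xi}$ holds for every $\xi<\gamma/2$
and for no $\xi>\gamma/2$.

\section{Proof of Theorem~\ref{thm:1}}\label{sec:proof1}

We write $\PP_n,\E_n$ for conditioning on $\cF_n$. Constants $C$ depend only on
$b,N,p,c$. For a word $w$, let $Y_w=\int_{I_w}|Q_{|w|}|\dd\lambda$. The
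definition of $h_n$ and H\"older's inequality give
\begin{equation}\label{major}
\bigl(\lambda(I_w)|Q_{|w|}|\bigr)^p\le\lambda(I_w)h_{|w|}\ \text{ on }I_w,
\qquad Y_w^p\le\int_{I_w}h_{|w|}\dd\lambda .
\end{equation}
Put $R=2b(N+1)$, and say that $w$ is \emph{near} $t$ if
$d(t,I_w)\le Rb^{-|w|}$. Define
\[
\cS_n=\Bigl(\sum_{|w|\ge n}Y_w^2\Bigr)^{1/2},\qquad
\Pi_n=\sup_t\sum_{|w|\ge n,\ w\text{ near }t}Y_w .
\]

The theorem follows from the first of the next two propositions, which in turn
follows from the second. Both are proved later in this section.

\begin{proposition}\label{prop:square}
We have $\PP_n(\cS_n+\Pi_n>x)\le CZ_nx^{-p}$ for all $n\ge0$ and $x>0$. Moreover,
$\cS_n+\Pi_n\to0$ almost surely.
\end{proposition}

For an integer $y\ge1$, call an interval $I$ \emph{$y$-heavy} for a function
$h\ge0$ if $\lambda(I)>0$ and
\[
\lambda\{u\in I:\lambda(I)h(u)\ge e^{-y}\}\ge e^{-y}\lambda(I).
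\]
By (P5), $1\le\E|P_k(t)|^p\le e^p+1/c$. Hence there is
$\delta=\delta(p,c)\in(0,1)$ such that, for all $k,t,u$ and $a>0$,
\begin{equation}\label{rho}
\E\rho_k(t)=1,\quad \E\rho_k(t)\log_+\rho_k(t)\le1/\delta,\quad
\E\bigl(\rho_k(t);\ a\le\rho_k(u)\le e^\delta a\bigr)\le1-\delta .
\end{equation}

\begin{proposition}\label{prop:visits}
Let $(\rho_k)_{k\ge1}$ be any independent nonnegative fields satisfying
\eqref{rho}. Let $g_0\ge0$ be deterministic, with $M=\int g_0\dd\lambda<\infty$.
Put
\[
g_n=g_0\rho_1\cdots\rho_n,\qquad
\tau=\inf\Bigl\{n\ge0:\int g_n\dd\lambda>1\Bigr\}.
\]
For each $n$, let $t\mapsto J_n(t)$ be a deterministic step function whose values
are subintervals of $[0,1)$, possibly empty. Then, for every integer $y\ge1$,
\[
\sum_{n\ge0}\E\int\one\{J_n(t)\text{ is $y$-heavy for }g_n,\ \tau>n\}\,
g_n(t)\dd\lambda(t)\le C(\delta)\,y^3M .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
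Fix $m>n$. For $n\le|w|<m$, set
\[
D_w(t)=\int_{I_w\cap[0,t]}Q_{|w|}(P_{|w|+1}-1)\dd\lambda,\qquad d_w=D_w(1),
\qquad\theta_w=t_w-(2N+1)b^{-|w|}.
\]
Then $F_m-F_n=\sum_wD_w$, and the total variation of $D_w$ is at most
$Y_w+\sum_{i\in\mathscr A}Y_{wi}$. We have $D_w(t)=d_w\one\{\theta_w\le t\}$
unless $\theta_w\le t<t_w+b^{-|w|}$, and in that case $w$ and its children are
near $t$. Therefore
\begin{equation}\label{split}
\|F_m-F_n\|_\infty\le\sup_t\Bigl|\sum_{\theta_w\le t}d_w\Bigr|+2\Pi_n .
\end{equation}

Divide the words into $N+1$ classes according to the residue of $b^{|w|}t_w$
modulo $N+1$. Order each class by increasing $\theta_w$, breaking ties
arbitrarily. We claim that, in this order, the $d_w$ are martingale differences
under $\PP_n$. Let $|w|=k$, and let $v$ precede $w$ in its class.
\begin{itemize}
\item If $|v|<k$, then $d_v$ does not involve $P_{k+1}$.
\item If $|v|=k$, then $I_v\subset[0,t_w-Nb^{-k}]$, by the choice of the classes.
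\item If $|v|>k$, the same inclusion holds, because
\[
t_v+b^{-|v|}=\theta_v+(2N+2)b^{-|v|}\le\theta_w+(N+1)b^{-k}=t_w-Nb^{-k}.
\]
\end{itemize}
So $\cF_n$, $Q_k$ and all the preceding $d_v$ are determined by the fields $P_l$
with $l\ne k+1$ and by the restriction of $P_{k+1}$ to $[0,t_w-Nb^{-k}]$. By (P2)
and (P3$'$), these data are independent of the restriction of $P_{k+1}$ to $I_w$.
The claim follows from (P1).

Let $\Phi(z)=z^2$ for $0\le z\le1$ and $\Phi(z)=2z-1$ for $z\ge1$. This function
is convex, and $\Phi(2z)\le4\Phi(z)$. The Burkholder--Davis--Gundy inequality
\cite{BDG} therefore bounds the $\Phi$-moment of the maximum of a martingale by a
constant times the $\Phi$-moment of its square function. We apply it to each
class. Since $\sum|d_w|^2\le C\cS_n^2$, inequality \eqref{split} gives
\[
\E_n\Phi(\|F_m-F_n\|_\infty/x)\le C\,\E_n\Phi((\cS_n+\Pi_n)/x).
\]
The sequence $(\Phi(\|F_m-F_n\|_\infty/x))_{m\ge n}$ is a submartingale. Doob's
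inequality and Proposition~\ref{prop:square} yield
\begin{equation}\label{doob}
\begin{split}
\PP_n\Bigl(\sup_{m\ge n}\|F_m-F_n\|_\infty>x\Bigr)
&\le C\,\E_n\Phi((\cS_n+\Pi_n)/x)\\
&\le CZ_nx^{-p}\int_0^\infty\min(z,1)z^{-p}\dd z .
\end{split}
\end{equation}
The integral is finite because $1<p<2$. This proves (2).

The variables $\Phi((\cS_n+\Pi_n)/x)$ are integrable and decrease to $0$. Taking
expectations in the first line of \eqref{doob} shows that $(F_n)$ is almost
surely Cauchy for the uniform norm. By (2) with $n=0$, the variable
$\sup_m\|F_m\|_\infty$ is in $L^r$ for $r<p$. Dominated convergence completes the
proof of (1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:square}]
Fix $n$ and $x$. Let $\mu_k$ be the measure $x^{-p}h_k\dd\lambda$, and set
\[
M=x^{-p}Z_n,\qquad \tau=\inf\{k\ge n:\mu_k([0,1])>1\}.
\]
Doob's inequality gives $\PP_n(\tau<\infty)\le M$. By \eqref{major}, $Y_w\le x$
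whenever $n\le|w|<\tau$. For integers $y\ge1$, define
\[
\cN_y=\{w:n\le|w|<\tau,\ Y_w>xe^{-y}\},\qquad
K_y=\sup_t\#\{w\in\cN_y:w\text{ near }t\}.
\]
On $\{\tau=\infty\}$ we have
\begin{equation}\label{levels}
\cS_n^2\le x^2\sum_{y\ge1}e^{2-2y}\#\cN_y,\qquad
\Pi_n\le x\sum_{y\ge1}e^{1-y}K_y .
\end{equation}

Let $w\in\cN_y$ and $f=\lambda(I_w)|Q_{|w|}|/x$. The $\lambda$-average of $f$
over $I_w$ exceeds $e^{-y}$, and that of $f^p$ is at most $1$. Put $p'=p/(p-1)$,
so that $p'>p$. By H\"older's inequality, $f\ge e^{-y}/2$ on a proportion at
least $(e^{-y}/2)^{p'}$ of $I_w$. In view of \eqref{major}, the interval $I_w$ is
$\lceil p'(y+1)\rceil$-heavy for $x^{-p}h_{|w|}$, and
$\mu_{|w|}(I_w)\ge e^{-py}$.

Let $\widetilde I_v$ be the union of the $I_w$ with $|w|=|v|$ and
$|t_w-t_v|\le(2R+1)b^{-|v|}$. Conditionally on $\cF_n$, apply
Proposition~\ref{prop:visits} to the fields $(\rho_{n+k})_{k\ge1}$, with
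$g_0=x^{-p}h_n$ and $J_k(t)=(I_{t|n+k}+ib^{-n-k})\cap[0,1)$. Summing over the
integers $|i|\le2R+1$, we get
\begin{equation}\label{first}
\E_n\sum_{v\in\cN_y}\mu_{|v|}(\widetilde I_v)\le Cy^3M,
\qquad\text{hence}\qquad \E_n\#\cN_y\le Cy^3e^{py}M .
\end{equation}

Now fix $v$ with $|v|\ge n$. Apply the proposition again, conditionally on
$\cF_{|v|}$, with $g_0=x^{-p}h_{|v|}\one_{\widetilde I_v}$ and
$J_k(t)=I_{t\mid|v|+k}$. The corresponding stopping time has not occurred as long
as $\tau$ has not. Therefore
\begin{equation}\label{second}
\E_{|v|}\#\{w\in\cN_y:|w|\ge|v|,\ I_w\subset\widetilde I_v\}
\le Cy^3e^{py}\mu_{|v|}(\widetilde I_v).
\end{equation}
If $v$ and $w$ are near the same point and $|v|\le|w|$, then
$I_w\subset\widetilde I_v$. So $K_y^2$ is at most twice the number of pairs
$v,w\in\cN_y$ with $|v|\le|w|$ and $I_w\subset\widetilde I_v$. Since
$\{v\in\cN_y\}\in\cF_{|v|}$, inequalities \eqref{second} and \eqref{first} give
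\[
\E_nK_y^2\le Cy^6e^{py}M .
\]

Because $p<2$, the first series in \eqref{levels} has conditional mean at most
$CM$. By Minkowski's inequality, the second has conditional second moment at most
$CM$. Together with $\PP_n(\tau<\infty)\le M$, this proves the first assertion.

For the second assertion, take $n=0$. Almost surely, every $\cN_y$ is finite and
both series converge. On $\{\tau=\infty\}$, for any $y_0$ and all large $k$, the
quantities $\cS_k^2$ and $\Pi_k$ are bounded by the parts $y>y_0$ of the
right-hand sides of \eqref{levels}. So they tend to $0$. Finally,
$\PP(\tau<\infty)\le S^*(p)x^{-p}$, and $x$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:visits}]
The idea is that an interval is heavy for one of two reasons. Either some recent
blocks of weights are low on a good part of it, and then resampling one of them
is likely to trigger $\tau$. Or most recent blocks are high, which is very
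unlikely, and then the interval stays heavy, in a weaker sense, when they are
deleted. This leads to an inequality that can be closed. In this proof, constants
depend only on $\delta$.

\medskip\noindent\emph{Step 1: the quantity to be bounded.}
Fix a horizon $T$. Define the probability $\QQ_t=\rho_1(t)\cdots\rho_T(t)\,\PP$
and the measure $\QQ=g_0(t)\lambda(\mathrm dt)\QQ_t$, whose total mass is $M$.
Under $\QQ_t$, the fields $\rho_k$ are still independent. For a set $\cD$ of
nonnegative integers, let
\[
g_n^{\cD}=g_0\prod_{1\le k\le n,\ n-k\notin\cD}\rho_k,\qquad
M_n^{\cD}=\int g_n^{\cD}\dd\lambda,\qquad M_n=M_n^{\varnothing},
\]
and
\[
A(y)=\max_{\cD\subset[0,y)}\ \sum_{n=0}^T
\QQ\bigl(J_n(t)\text{ is $y$-heavy for }g_n^{\cD},\ \tau>n-y\bigr).
\]
The number $A^*=\sup_{y\ge1}y^{-3}A(y)$ is finite, since $A(y)\le(T+1)M$. It is
enough to show that $A^*\le CM$ with $C$ independent of $T$. From now on $y$ and
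$\cD\subset[0,y)$ are fixed.

\medskip\noindent\emph{Step 2: blocks and windows.}
We use the Kolmogorov--Rogozin inequality \cite{Rog}: if $\xi_1,\dots,\xi_m$ are
independent, and each falls in any interval of length $\delta$ with probability
at most $1-\delta/2$, then their sum falls in any interval of length
$r\ge\delta$ with probability at most $Cr/\sqrt m$. Under $\QQ_t$, take
$\xi_k=\log\rho_k(u)$, replaced by an independent uniform variable on $[0,2]$
when $\rho_k(u)=0$. By \eqref{rho}, the hypothesis holds. So we can choose an
integer $m\le Cy^2$ such that every product $\sigma$ of $m$ distinct fields among
$\rho_1,\dots,\rho_T$ satisfies
\begin{equation}\label{anti}
\QQ_t\bigl(a\le\sigma(u)\le e^{2y+6}a\bigr)\le1/4
\qquad\text{for all }t,u\text{ and }a>0 .
\end{equation}

Let $\kappa$ be a large integer, to be chosen in Step 5. For $j\ge0$, put
\[
L_j=\kappa(y+j),\qquad\ell_0=y,\qquad\ell_{j+1}=\ell_j+mL_j,\qquad
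\Lambda_j=20mL_j/\delta .
\]
At time $n$, \emph{window $j$} is the set of indices $k$ with
$n-\ell_{j+1}<k\le n-\ell_j$. It is defined when $\ell_{j+1}\le n$. Cut it into
$L_j$ blocks of $m$ indices, and let $\sigma_1,\dots,\sigma_{L_j}$ be the
products of the $\rho_k$ over these blocks. By \eqref{rho} and Markov's
inequality,
\begin{equation}\label{calm}
\QQ_t\bigl(\sigma_i(t)>e^{\Lambda_j}\bigr)\le\frac m{\delta\Lambda_j}
=\frac1{20L_j}.
\end{equation}
Call the window \emph{calm} if $\sigma_i(t)\le e^{\Lambda_j}$ for all $i$. Under
$\QQ_t$ the windows are independent, and each fails to be calm with probability
at most $1/20$. Let $\nu_n$ be the index of the first calm window at time $n$,
with $\nu_n=\infty$ if there is none. Set
\[
B=\sum_{d\ge0}20^{-\#\{j:\,\ell_{j+1}\le d\}}
=\ell_1+\sum_{j\ge1}20^{-j}mL_j\le C\kappa y^3 .
\]
Then
\begin{equation}\label{nocalm}
\sum_{n\le T}\QQ(\nu_n=\infty)\le BM .
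\end{equation}
Suppose next that $\nu_n<\infty$ and $n-\ell_{\nu_n+1}<\tau=k\le n$. Then no
window $j$ with $\ell_{j+1}\le n-k$ is calm. These windows contain only indices
larger than $k$, so they are independent of $\{\tau=k\}$ under $\QQ_t$. Summing
over $n$ and then over $k$, we obtain
\begin{equation}\label{killtime}
\sum_{n\le T}\QQ\bigl(\nu_n<\infty,\ n-\ell_{\nu_n+1}<\tau\le n\bigr)\le BM .
\end{equation}

Now fix $n$, $t$ and a window $j$. Write $I=J_n(t)$, $g=g_n^{\cD}$, $L=L_j$ and
$\Lambda=\Lambda_j$, and assume that $\lambda(I)>0$. Let $a_i(u)$ be the smallest
median of $\sigma_i(u)$ under $\QQ_t$. Say that block $i$ is \emph{low} at $u$ if
$\sigma_i(u)\le a_i(u)$. Say that $u$ is \emph{bad} if fewer than $L/4$ blocks
are low at $u$. By Hoeffding's inequality, each $u$ is bad with
$\QQ_t$-probability at most $e^{-L/8}$. Let $\mathcal B$ be the event that the
bad points of $I$ have measure at least $e^{-y}\lambda(I)/2$. It depends only on
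window $j$, and
\begin{equation}\label{bad}
\QQ_t(\mathcal B)\le2e^{y-L/8}.
\end{equation}
Finally, let
\[
\mathcal H_{n,j}=\{I\text{ is $y$-heavy for }g,\ \nu_n=j,\ \tau>n-y\}.
\]
We bound separately the parts of $\mathcal H_{n,j}$ outside and inside
$\mathcal B$.

\medskip\noindent\emph{Step 3: resampling a low block.}
On $\mathcal H_{n,j}\setminus\mathcal B$, let $U$ be the set of points of $I$
that are not bad and satisfy $\lambda(I)g\ge e^{-y}$. Then
$\lambda(U)\ge e^{-y}\lambda(I)/2$. At least $L/4$ blocks are low at each point
of $U$. Consequently, at least $L/8$ blocks are each low on a subset of $U$ of
measure at least $\lambda(U)/8$.

Write $g=H_i\sigma_i$, where $H_i$ is the product of the other factors, and put
\[
U_i=\{u\in I:\lambda(I)H_i(u)a_i(u)\ge e^{-y}\},\qquad
E_i=\{\lambda(U_i)\ge e^{-y}\lambda(I)/16\}.
\]
A point of $U$ at which block $i$ is low belongs to $U_i$. We have thus shown
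that
\begin{equation}\label{average}
\one_{\mathcal H_{n,j}\setminus\mathcal B}\le\frac8L\sum_{i=1}^L\one_{E_i\cap\Omega_i},
\end{equation}
where $\Omega_i$ is the event that $\tau>n-\ell_{j+1}$, that the windows
$0,\dots,j-1$ are not calm, and that $\sigma_{i'}(t)\le e^\Lambda$ for all
$i'\ne i$. None of $H_i$, $U_i$, $E_i$ and $\Omega_i$ depends on block $i$.

Condition on all the fields outside block $i$, and suppose that $E_i\cap\Omega_i$
holds. For $u\in U_i$ we have $a_i(u)>0$. By \eqref{anti} and the definition of a
median, $\sigma_i(u)\ge e^{2y+6}a_i(u)$ with probability at least $1/4$. The
proportion of $U_i$ on which this inequality holds thus has mean at least $1/4$,
so it is at least $1/8$ with probability at least $1/7$. When that happens,
\[
M_n^{\cD}\ge\frac{e^{2y+6}e^{-y}}{\lambda(I)}\cdot\frac{e^{-y}\lambda(I)}{128}
=\frac{e^6}{128}>2 .
\]
By \eqref{calm}, with probability at least $1/7-1/20>1/12$ we have both
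$M_n^{\cD}>2$ and $\sigma_i(t)\le e^\Lambda$. On $\Omega_i$, the last condition
gives $\nu_n=j$. From \eqref{average} we deduce that
\[
\QQ_t(\mathcal H_{n,j}\setminus\mathcal B)\le
96\,\QQ_t\bigl(M_n^{\cD}>2,\ \nu_n=j,\ \tau>n-\ell_{j+1}\bigr).
\]
The events on the right are disjoint as $j$ varies. After integration in $t$ and
summation over $j$ and $n$, their parts where $\tau\le n-y$ are bounded by
\eqref{killtime}.

For the remaining part, let $\mathcal G$ be the $\sigma$-field generated by the
factors of $g_n^{\cD}$. It contains $\{\tau>n-y\}$, because $\cD\subset[0,y)$,
and $\E(M_n\mid\mathcal G)=M_n^{\cD}$. On $\{M_n^{\cD}>2\}$ we have
$\E(M_n\one\{M_n>1\}\mid\mathcal G)\ge M_n^{\cD}-1\ge M_n^{\cD}/2$. Hence
\begin{align*}
\QQ(M_n^{\cD}>2,\ \tau>n-y)&=\E(M_n^{\cD};\ M_n^{\cD}>2,\ \tau>n-y)\\
&\le2\,\E(M_n;\ M_n>1,\ \tau>n-y)\le2\,\QQ(n-y<\tau\le n).
\end{align*}
The sum over $n$ is at most $2yM$. Altogether,
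\begin{equation}\label{main}
\sum_{n,j}\QQ(\mathcal H_{n,j}\setminus\mathcal B)\le96(B+2y)M .
\end{equation}

\medskip\noindent\emph{Step 4: deleting the window.}
Write $g=G\Sigma$, where $\Sigma=\sigma_1\cdots\sigma_L$ and
$G=g_n^{\cD\cup[\ell_j,\ell_{j+1})}$. Condition on all the fields outside window
$j$. This fixes $G$ and the event $\{\tau>n-\ell_{j+1}\}$, which contains
$\mathcal H_{n,j}$.

Suppose that $I$ is not $z$-heavy for $G$, for some integer $z\ge y+1$. Then
$\mathcal H_{n,j}$ forces $\Sigma\ge e^{z-y}$ on a subset of $I$ of measure at
least $e^{-y}\lambda(I)/2$. It also forces the window to be calm. For every $u$,
\[
\E_{\QQ_t}(\Sigma(u);\text{ calm})=\E(\Sigma(t)\Sigma(u);\text{ calm})\le e^{L\Lambda}.
\]
By Markov's inequality, the conditional probability of $\mathcal H_{n,j}$ is then
at most
\begin{equation}\label{far}
2e^{2y+L\Lambda-z}.
\end{equation}

Let $z_j=\lceil L\Lambda\rceil+L+\ell_{j+1}$, so that
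$z_j\le C\kappa^2(y+j)^4$. Let $l$ be the least nonnegative integer such that $I$
is $(z_j+l)$-heavy for $G$. If there is none, the conditional probability of
$\mathcal H_{n,j}$ is zero, by \eqref{far}. Otherwise, that of
$\mathcal H_{n,j}\cap\mathcal B$ is at most $6e^{2y-L/8-l}$. This follows from
\eqref{bad} when $l=0$, and from \eqref{far} with $z=z_j+l-1$ when $l\ge1$.

The set $\cD\cup[\ell_j,\ell_{j+1})$ is contained in $[0,z_j)$, and
$\tau>n-\ell_{j+1}$ implies $\tau>n-z_j-l$. By the definition of $A$, therefore,
\begin{equation}\label{error}
\sum_n\QQ(\mathcal H_{n,j}\cap\mathcal B)
\le6e^{2y-L_j/8}\sum_{l\ge0}e^{-l}A(z_j+l)
\le CA^*\kappa^6(y+j)^{12}e^{-(\kappa/8-2)(y+j)} .
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
Choose $\kappa$, depending only on $\delta$, so large that the sum over $j\ge0$
of the right-hand side of \eqref{error} is at most $A^*/2$ for all $y\ge1$.
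Adding \eqref{nocalm}, \eqref{main} and \eqref{error}, and maximizing over $\cD$,
we get
\[
A(y)\le Cy^3M+A^*/2 .
\]
Thus $A^*\le CM+A^*/2$. Since $A^*$ is finite, $A^*\le2CM$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:2} and Corollary~\ref{cor}}\label{sec:proof2}

Put $V=W/b$ and $\mm(q)=b\,\E(|V|^q;V\ne0)$ for $q\ge0$. For $q>0$ we have
$\mm(q)=b^{-\varphi(q)}$. The function $\mm$ is convex. In Theorem~\ref{thm:2},
$\mm(1)=\E|W|>1$, because $W$ is not almost surely nonnegative. If $\mm(p)=1$ for
some $p>1$ and $\mm>1$ on $[1,p)$, then monotone convergence of the difference
quotients at $p^-$ gives
\begin{equation}\label{deriv}
\E\bigl(|V|^p\bigl|\log|V|\bigr|\bigr)<\infty,\qquad \E\bigl(|V|^p\log|V|\bigr)\le0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:2}, \textup{(i)}$\Rightarrow$\textup{(ii)}]
Let $p$ be the smallest zero of $\varphi$ in $(1,2)$. If $|W|$ is constant on
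$\{W\ne0\}$, then $\varphi$ is affine and increasing. So $\varphi(2)>0$, and
\cite[Theorem 2.1(2)]{BJM} applies.

Otherwise we apply Theorem~\ref{thm:1}. Here $s_n\equiv1$, so $S^*(p)=1$, and the
first part of (P5) follows from \eqref{deriv}. The support of $|W|$ contains two
positive points. Hence there is $c'>0$ such that
\[
\PP\bigl(|W|\notin[a,(1+c')a]\bigr)\ge\PP(W=0)+2c'\qquad\text{for all }a>0 .
\]
Choose $\eta>0$ with $\PP(|W|<\eta)\le\PP(W=0)+c'$. Whatever the joint law of
$P_n(t)$ and $P_n(u)$,
\[
\E\bigl(|P_n(t)|^p;\ |P_n(u)|\notin[a,(1+c')a]\bigr)\ge\eta^pc' .
\]
This is the second part of (P5).
\end{proof}

The implication (ii)$\Rightarrow$(iii) is immediate. For the last one we
linearize the fixed point equation of the cascade, a method that goes back to
Durrett and Liggett \cite{DL} for positive weights.

\begin{proof}[Proof of Theorem~\ref{thm:2}, \textup{(iii)}$\Rightarrow$\textup{(i)}]
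Assume (iii), and suppose that (i) fails, so that $\mm>1$ on $[1,2)$. Let
$X=F(1)$, and let $V_w$ be the value of $b^{-|w|}Q_{|w|}$ on $I_w$. The increment
of $F$ over $I_w$ is $V_wX_w$, where the $X_w$ with $|w|=n$ are independent
copies of $X$, independent of $\cF_n$. Thus
\begin{equation}\label{fixed}
X=\sum_{|w|=n}V_wX_w,\qquad\text{and}\qquad\PP(X\ne0)>0 .
\end{equation}

\medskip\noindent\emph{Step 1: $\mm>1$ on $[0,1)$ as well.}
If $\mm(0)\le1$, the words with $V_w\ne0$ form a Galton--Watson tree that dies
out, so $X=0$. If $\mm\le1$ somewhere in $(0,1)$, let $q$ be the largest solution
of $\mm(q)=1$ in $(0,1)$. Then $\mm'(q)\ge0$. The weight $W'=b|V|^q$ has mean $1$,
and $\E W'\log W'=\log b+q\mm'(q)\ge\log b$. By the Kahane--Peyri\`ere theorem
\cite{KP}, the total mass $\sum_{|w|=n}|V_w|^q$ of its cascade tends to $0$
almost surely. This mass dominates $|F_n(1)|^q$, so again $X=0$. Both cases
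contradict \eqref{fixed}.

\medskip\noindent\emph{Step 2: linearization.}
For $\xi\in\mathbb C$, let $\phi(\xi)=\E\exp(i\operatorname{Re}(\bar\xi X))$, and
write $1-\phi=\alpha+i\beta$ with $\alpha,\beta$ real. By \eqref{fixed},
$\phi(\xi)=(\E\phi(\bar V\xi))^b$. Take $b$th roots near $\xi=0$, and then real
parts in the expansion
$b(1-(1-z)^{1/b})=z+\frac{b-1}{2b}z^2+O(|z|^3)$. For small $\xi$, this gives
\[
b\,\E\alpha(\bar V\xi)\le\alpha(\xi)+\alpha(\xi)^2-\beta(\xi)^2/5 .
\]
Let $g(r)$ and $\widetilde g(r)$ be the averages of $\alpha$ and $\beta^2$ over
the disc $|\xi|\le r$, with $g(0)=0$. Up to absolute multiplicative constants,
both $g(r)$ and $\sup_{|\xi|\le r}\alpha(\xi)$ are equal to
$\E\min(1,r^2|X|^2)$, which is positive for $r>0$. Averaging over the disc, we
obtain, for $r\le e^{-s_0}$ with $s_0$ large enough,
\begin{equation}\label{linear}
b\,\E g(|V|r)\le g(r)+Cg(r)^2-\widetilde g(r)/5 .
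\end{equation}

\medskip\noindent\emph{Step 3: $g(r)=r^{2+o(1)}$ as $r\to0$, and $\mm(2)=1$.}
Let $f(s)=\log g(e^{-s})$. For $x\ge0$ we have $-2x-C\le f(s+x)-f(s)\le C$. So
every limit point $a$ of $-f(s)/s$ at $+\infty$ lies in $[0,2]$. Suppose that
$-f(s_k)/s_k\to a$ with $s_k\to\infty$. For each real $x$,
\[
\frac1{s_k-s_0}\int_{s_0}^{s_k}\bigl(f(s+x)-f(s)\bigr)\dd s
=\frac1{s_k-s_0}\Bigl(\int_{s_k}^{s_k+x}f-\int_{s_0}^{s_0+x}f\Bigr)
\longrightarrow-ax .
\]
By \eqref{linear}, for $s\ge s_0$,
\[
b\,\E\bigl(e^{f(s-\log|V|)-f(s)};\ V\ne0\bigr)\le1+Cg(e^{-s}),
\]
and the right-hand side tends to $1$ as $s\to\infty$. Average over
$s\in[s_0,s_k]$, then apply Jensen's inequality and Fatou's lemma. The result is
$\mm(a)\le1$. Since $\mm>1$ on $[0,2)$, necessarily $a=2$. By continuity of $\mm$
on $[1,2]$, we also have $\mm(2)=1$.

\medskip\noindent\emph{Step 4: a contradiction.}
By Step 3, $\PP(|X|>x)\le x^{-2+o(1)}$, so $X$ is integrable. From \eqref{fixed},
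$\E(X\mid\cF_n)=F_n(1)\,\E X$. Letting $n\to\infty$ gives $X=X\,\E X$, and
therefore $\E X=1$. It follows that $\beta(\xi)=-\operatorname{Re}\xi+o(|\xi|)$
and $\widetilde g(r)\sim r^2/4$. As $g(r)^2=o(r^2)$, inequality \eqref{linear}
becomes $b\,\E g(|V|r)\le g(r)-r^2/25$ for small $r$.

Let $\chi$ be a real random variable whose law is defined by
$\E\psi(\chi)=b\,\E(|V|^2\psi(-\log|V|);V\ne0)$. By \eqref{deriv} with $p=2$, it
is integrable and $\E\chi\ge0$. The nonnegative function $u(s)=e^{2s}g(e^{-s})$
satisfies
\[
\E u(s+\chi)\le u(s)-1/25
\]
on some half-line $[s_*,\infty)$. Run from $s_*$ the random walk with steps
distributed as $\chi$. By optional stopping, its exit time from this half-line
has mean at most $25u(s_*)<\infty$. By Wald's identity, its mean displacement at
that time is nonnegative. But the displacement is negative, which is a
contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
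By \eqref{major},
\[
\omega_F(b^{-n})\le2\max_{|w|=n}Y_w+2\|F-F_n\|_\infty
\le2Z_n^{1/p}+2\|F-F_n\|_\infty ,
\]
so \eqref{modulus} follows from Theorem~\ref{thm:1}(2).

For the canonical cascade in the statement, $|W|$ is not constant, so (P5) holds
as in the proof of Theorem~\ref{thm:2}. Also $Z_n=\sum_{|w|=n}Y_w^p$, and
$(-p\log Y_w)$ is a branching random walk in the boundary case. Under our moment
assumption, Hu and Shi \cite{HS} proved that, almost surely,
\[
Z_n=n^{-1/2+o(1)},\qquad
\limsup_{n\to\infty}\frac{\log\max_{|w|=n}Y_w^p}{\log n}=-\frac12 .
\]
Fix $\eta>0$. Apply \eqref{modulus} with $x=n^\eta$ along $n=2^k$, and use the
Borel--Cantelli lemma and the monotonicity of $\omega_F$. This gives the upper
bound.

For the lower bound, let $r_n=n^{-1/(2p)-\eta}$ and
$B_n=\{\omega_F(b^{-n})\ge r_n\}$. Since $\E F(1)=1$, the number
$q=\PP(|F(1)|\ge1)$ is positive. The increment of $F$ over $I_w$ has modulus
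$Y_w$ times an independent copy of $|F(1)|$. So $\PP(B_n\mid\cF_n)\ge q$ whenever
$\max_{|w|=n}Y_w\ge r_n$, which almost surely happens infinitely often. By
L\'evy's zero--one law, $\bigcup_{n\ge k}B_n$ has probability one for every $k$.
Thus $B_n$ occurs infinitely often, and we let $\eta\to0$.
\end{proof}

\end{document}
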